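\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\prox}{\operatorname{Prox}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{Primal-dual algorithms with a bilinear linesearch:\\ divergence of PDLP and a golden ratio remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear programming solver PDLP selects the stepsizes of the primal-dual hybrid gradient method by a linesearch that tests only the bilinear term of the current step. This test admits much larger steps than the provably convergent tests based on norms, and it performs better in practice. Whether it preserves convergence has been open since it was proposed in 2021.

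We show that it does not. For a class of solvable linear programs that contains an open set of data, and for all but a vanishing fraction of the small initial primal weights, the primal residual of PDLP never falls below its initial value, and the iterates exceed $\exp(c_0k^{2/5})$ infinitely often, where $k$ is the iteration counter. The result covers the whole published iteration, with its primal weight updates and with the restart scheme of either PDLP or cuPDLP.jl. One redundant constraint suffices to produce the failure from the default initialization. We then show that a bilinear test is safe in the golden ratio primal-dual algorithm. The resulting method allows geometric growth of the stepsize. It converges on every convex-concave bilinear problem that has a saddle point, at an $\mathcal O(1/N)$ ergodic rate, and it converges linearly on linear programs.
\end{abstract}

\section{Introduction}
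Let $g:\R^q\to(-\infty,+\infty]$ and $f^*:\R^p\to(-\infty,+\infty]$ be closed proper convex functions, and let $K\in\R^{p\times q}$. We study linesearch strategies for the saddle point problem
\begin{equation}\label{saddle}
\min_{x\in\R^q}\max_{y\in\R^p}\ \cL(x,y):=g(x)+\lr{Kx,y}-f^*(y).
\end{equation}
An important instance is the linear program (LP)
\begin{equation}\label{lp}
\min\{\lr{c,x}: Ax=b,\ x\ge0\}.
\end{equation}
It corresponds to $K=-A$, $f^*(y)=-\lr{b,y}$, and $g$ equal to $\lr{c,\cdot}$ plus the indicator function of the nonnegative orthant.

With stepsize $\eta>0$ and primal weight $\omega>0$, the primal-dual hybrid gradient method (PDHG) of Chambolle and Pock \cite{CP11} maps $(x,y)$ to
\begin{equation}\label{pdhg}
x^+=\prox_{(\eta/\omega)g}\big(x-(\eta/\omega)K^\top y\big),\qquad
y^+=\prox_{\eta\omega f^*}\big(y+\eta\omega K(2x^+-x)\big).
\end{equation}
It converges for constant $\eta<1/\|K\|$. A linesearch removes the need to know $\|K\|$ and, more importantly, permits larger steps. This paper asks how weak the linesearch test can be made.

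\subsection{Notations}
Norms are Euclidean, and $\|K\|$ is the spectral norm. Inequalities between vectors or matrices are entrywise. We write $u_+$ for the positive part of $u$, $A_i$ for the $i$th column of $A$, and $e_i$ for the $i$th unit vector. The notation $Q\asymp Q'$ means $Q=O(Q')$ and $Q'=O(Q)$. The proximal operator is $\prox_{\tau g}(u)=\arg\min_x\{g(x)+\|x-u\|^2/(2\tau)\}$, and $\phi=(1+\sqrt5)/2$ is the golden ratio.

\subsection{Related works}
Malitsky and Pock \cite{MP18} gave a convergent linesearch for a variant of \eqref{pdhg}. Their test compares $\|K^\top(y^+-y)\|$ with $\|y^+-y\|$. Chang, Yang and Zhang \cite{CYZ21} introduced a test of the same kind into the golden ratio primal-dual algorithm (GRPDA) of \cite{CY21}, in which Malitsky's convex combination step \cite{Mal20} replaces extrapolation. Later adaptive methods include \cite{LTSP24,STV25,JSYR26}. The tests of \cite{MP18,CYZ21} do not take the primal movement into account. They limit the stepsize even when $x$ does not move at all.

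The descent inequality of PDHG \cite{CP16} suggests a weaker requirement, which we call the \emph{bilinear test}:
\begin{equation}\label{test}
2\eta\,\big|\lr{K(x^+-x),y^+-y}\big|\le\omega\|x^+-x\|^2+\omega^{-1}\|y^+-y\|^2 .
\end{equation}
Goldstein et al.\ \cite{GLYEB13} analyzed a test of this type with a strict safety factor, summable stepsize changes and a bounded primal or dual domain. Applegate et al.\ \cite{PDLP21,PDLP25} built the solver PDLP on \eqref{test} itself, with a stepsize that can grow without bound. They combined it with restarts \cite{AHLL23} and primal weight updates, and reported that it outperforms the linesearch of \cite{MP18}. The GPU solver cuPDLP.jl \cite{cuPDLP} uses the same rule. Variants of these two solvers have entered several commercial and open-source packages, see \cite{PDLP25}.

The authors of PDLP point out that they have no convergence proof for their stepsize rule \cite{PDLP21}. The number of trials per iteration is bounded in \cite{PS26}. As of October 2026, convergence is still described as unresolved \cite[Appendix C.1]{SOT26}, and some recent solvers have returned to a constant stepsize.

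\subsection{Motivations and contributions}
Our main result, Theorem \ref{thm:div}, settles this question in the negative. Suppose that \eqref{lp} is feasible, $b\ne0$, $c>0$, $A^\top A>0$, and a genericity condition holds. Then PDLP diverges for all but a vanishing fraction of the small initial primal weights. The class is large: under a mild nondegeneracy condition, row operations bring every LP with a nonempty bounded feasible set into it (Proposition \ref{prop:class}). The failure also occurs from the default initialization (Corollary \ref{cor:default}). The simplest example is
\begin{equation}\label{toy}
\min\{x_1:\ x_1=1,\ x_2\le U,\ x\ge0\},
\end{equation}
on which PDLP diverges for most large $U$.

The mechanism has three phases.
\begin{enumerate}
\item \emph{Drift.} While $x=0$, the test \eqref{test} is void and the stepsize grows. If the dual iterate starts at distance $D$ from the boundary of the dual feasible set, it crosses this boundary with a step of size about $D$.
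\item \emph{Overshoot.} For a violation of size $V$, the test accepts a step as large as $V/2$. The dual iterate is thrown back to a distance of about $V^3$.
\item \emph{Reset.} The next step returns $x$ to $0$ and the stepsize to order one. A new drift begins, from much farther away.
\end{enumerate}
The cycle can break only when $V$ is exceptionally small. The main work is to show that, for most initial weights, this happens in none of the infinitely many cycles, whichever restart points are selected. We do this by excluding parameters cycle by cycle, an idea borrowed from one-dimensional dynamics \cite{Jak81,BC85}.

Our second result, Theorem \ref{thm:conv}, shows that bilinear tests need not be abandoned. In GRPDA such a test gives global convergence, an $\mathcal O(1/N)$ ergodic rate, and linear convergence on LPs. This part is much easier and rests on a one-step inequality from \cite{CYZ21}. That inequality has a positive definite Lyapunov function for every stepsize, whereas the one for PDHG becomes indefinite when $\eta>1/\|K\|$.

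The divergence theorem concerns the published pseudo-code in exact arithmetic, without presolve or feasibility polishing. It holds outside a small set of parameters, which we do not identify explicitly. We report no numerical experiments.

\subsection{Organization}
Section \ref{sec:prelim} states PDLP and our assumptions. Section \ref{sec:div} proves divergence, with two technical lemmas deferred to the appendix. Section \ref{sec:conv} analyzes GRPDA with a bilinear test, and Section \ref{sec:concl} concludes.

\section{Assumptions and preliminaries}\label{sec:prelim}

\subsection{The PDLP algorithm}
Let $\alpha_k=(k+1)^{-0.3}$ and $\gamma_k=(k+1)^{-0.6}$. The following is \cite[Algorithms 1--3]{PDLP21} applied to \eqref{lp}. An \emph{epoch} is the set of iterations between two consecutive restarts, the initial point being counted as a restart point.

\begin{algo}[PDLP]\label{alg:pdlp}\leavevmode
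\begin{description}
\item[Step 0.] Choose $\omega>0$, $h_0>0$, $\theta\in[0,1/2]$ and $\epsilon_0\ge0$. Set $(x,y)=(0,0)$, $\eta=h_0$ and $k=1$.
\item[Step 1.] Compute
\begin{gather*}
x^+=\big(x-(\eta/\omega)(c-A^\top y)\big)_+,\qquad y^+=y+\eta\omega\big(b-A(2x^+-x)\big),\\
\bar\eta=\frac{\omega\|x^+-x\|^2+\omega^{-1}\|y^+-y\|^2}{2|\lr{A(x^+-x),y^+-y}|},\qquad
\eta'=\min\{(1-\alpha_k)\bar\eta,\ (1+\gamma_k)\eta\},
\end{gather*}
where $\bar\eta=\infty$ if the denominator vanishes.
\item[Step 2.] If $\eta>\bar\eta$, reject the trial: set $\eta\leftarrow\eta'$ and return to Step 1. Otherwise set $(x,y)=(x^k,y^k)=(x^+,y^+)$, $\eta_k=\eta$ and $\eta\leftarrow\eta'$.
\item[Step 3.] If a restart is triggered, let the new $(x,y)$ be either $(x^k,y^k)$ or the average of the iterates $(x^l,y^l)$ of the current epoch with weights $\eta_l$. Let $\Delta_x,\Delta_y$ be the primal and dual distances from this point to the previous restart point. If both exceed $\epsilon_0$, set $\omega\leftarrow\omega^{1-\theta}(\Delta_y/\Delta_x)^\theta$.
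\item[Step 4.] Set $k\leftarrow k+1$ and return to Step 1.
\end{description}
\end{algo}

The default is $\theta=1/2$. We start the counter at $1$, because $k=0$ would give $1-\alpha_k=0$. The denominator of $\bar\eta$ is printed in \cite{PDLP21} without the absolute value, which we include as in \cite{SOT26}. On the trajectories studied below, $\lr{A(x^+-x),y^+-y}\le0$ in every trial. This is the sign for which the descent inequality needs the test, so the corresponding one-sided test gives the same trajectories.

Restarts are triggered by a merit function. PDLP uses the normalized duality gap
\[
\frac1r\max\big\{\cL(x,\hat y)-\cL(\hat x,y):\ \omega\|\hat x-x\|^2+\omega^{-1}\|\hat y-y\|^2\le r^2\big\}
\]
with a radius $r$ that depends on the iterates. The solver cuPDLP.jl uses the KKT error
\[
\big(\omega^2\|Ax-b\|^2+\omega^{-2}\|(A^\top y-c)_+\|^2+(\lr{b,y}-\lr{c,x})^2\big)^{1/2}.
\]

\subsection{Assumptions and further notation}
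We need only two properties of the restart scheme.

\begin{asmp}\label{as:restart}
Either restarts are disabled, or there are an integer $P\ge1$ and $\beta_1,\beta_2\in(0,1)$ as follows. If an epoch begins after iteration $j$, then it ends at an iteration $k\le2j+P$. Moreover, either $k-j\ge\beta_1k$, or the merit of the new restart point is at most $\beta_2$ times that of the previous one. Here the merit is one of the two functions above, evaluated with the weight of this epoch.
\end{asmp}

The schemes in \cite{PDLP21,PDLP25,cuPDLP} satisfy this assumption when their criteria are checked at least every $P$ iterations. Indeed, they restart when $k-j\ge\beta_1k$, with $\beta_1=0.5$ or $0.36$, and otherwise only after the merit has decreased by a fixed factor. We assume nothing about the choice between the current iterate and the average.

Put $H=A^\top A$ and $a=A^\top b$.

\begin{asmp}\label{as:data}
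(i) Problem \eqref{lp} is feasible, $b\neq0$, $c>0$ and $H>0$.
(ii) For each $w\in\{c,H_1,\dots,H_q\}$, the minimum of $w_i/a_i$ is attained at a single index $i$.
\end{asmp}

For feasible $x$ we have $a=Hx>0$, so (ii) makes sense. Also $\lr{x,Hx}=\|b\|^2$, so the feasible set is bounded and \eqref{lp} has primal and dual solutions. Fix $\kappa\in(0,1)$ such that, for each $w$ in (ii) and its minimizing index $i$,
\begin{equation}\label{kappa}
(1+2\kappa)\frac{w_i}{a_i}\le\frac{w_{i'}}{a_{i'}}\le\frac1{2\kappa}\frac{w_i}{a_i}\qquad(i'\ne i).
\end{equation}

\begin{prop}\label{prop:class}
(a) If $A>0$ has rank $p$ and no two of its columns are parallel, then Assumption \ref{as:data} holds for almost every feasible $b$ and $c>0$. In particular, it holds on a nonempty open set of data whenever $q\ge p\ge2$.

(b) Suppose that the feasible set of \eqref{lp} is nonempty and bounded, $p\ge2$, and no two of $A_1,\dots,A_q,b$ are parallel. Then the equivalent data $(BA,Bb,c+A^\top u)$ satisfy Assumption \ref{as:data} for some invertible $B$ and some $u\in\R^p$.
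\end{prop}
\begin{proof}
(a) A tie between indices $i\neq i'$ means $\lr{w_iA_{i'}-w_{i'}A_i,b}=0$, which confines $b$ to a hyperplane. The assumption is stable under perturbations of the data if $b$ is interior to the cone generated by the columns.

(b) By Gordan's theorem, $A^\top u_0>0$ for some $u_0$. Hence $BA>0$ for a nonempty open set of invertible $B$. A tie in $H_l$ means that the inner product $\lr{B\cdot,B\cdot}$ pairs the planes $\operatorname{span}(A_i,A_{i'})$ and $\operatorname{span}(A_l,b)$ degenerately. This is a polynomial equation in $B$. It is nontrivial, because any two planes are paired nondegenerately by some inner product. Choose $B$ to avoid these finitely many equations. Then choose $u$ near a large multiple of $u_0$, outside the finitely many hyperplanes that produce ties in $c+A^\top u$.
\end{proof}

\subsection{Facts and identities}
In the variables $v=y/\omega$ and $s=(c-A^\top y)/\omega$, Step 1 does not involve $\omega$:
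\begin{equation}\label{scaled}
\begin{gathered}
x^+=(x-\eta s)_+,\qquad v^+-v=\eta\big(b-A(2x^+-x)\big),\qquad s^+=s-A^\top(v^+-v),\\
\bar\eta=\frac{\|x^+-x\|^2+\|v^+-v\|^2}{2|\lr{A(x^+-x),v^+-v}|}.
\end{gathered}
\end{equation}
Let $\Delta x,\Delta v$ be the displacements between two consecutive restart points, in the scaling of the epoch that separates them. The weight update divides $s$ by a factor $\chi$. This factor is $(\|\Delta v\|/\|\Delta x\|)^\theta$ if the update is executed, and $1$ otherwise. In particular, $\chi=1$ if $\Delta x=0$. We also define
\begin{equation}\label{T}
T(k)=\sum_{l=1}^k\log(1+\gamma_l)=\big(\tfrac52+o(1)\big)k^{2/5}.
\end{equation}

\begin{fact}\label{fact:drift}
Suppose that $x=0$ and $s\ge0$.
\begin{itemize}
\item[(a)] Iteration $l$ accepts its first trial $\eta$ and gives $x^+=0$, $v^+=v+\eta b$ and $s^+=s-\eta a$. The next trial is $(1+\gamma_l)\eta$. We call this a \emph{drift step}.
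\item[(b)] An epoch of drift steps with total stepsize $S$ has $\chi=1$ and $\Delta v=tb$, with $S/2\le t\le S$.
\item[(c)] The normalized duality gap is $\sqrt\omega\,\|b\|$ for every radius, and the KKT error is $(\omega^2\|b\|^2+\lr{b,y}^2)^{1/2}$.
\end{itemize}
\end{fact}
\begin{proof}
Part (a) follows from \eqref{scaled}, since $\bar\eta=\infty$. For (b), if $S_l$ are the partial sums of the steps, then $\sum_l\eta_lS_l\ge S^2/2$. For (c), note that $\cL(0,\hat y)-\cL(\hat x,y)=\lr{b,\hat y-y}-\omega\lr{s,\hat x}$ for $\hat x\ge0$.
\end{proof}

\section{PDHG with a bilinear linesearch --- Divergence}\label{sec:div}
Assumptions \ref{as:restart} and \ref{as:data} hold throughout this section.

\begin{defn}\label{def:regular}
Consider the state of Algorithm \ref{alg:pdlp} after iteration $j$, including Step 3, and let $h$ be the next trial step. The state is \emph{regular of size $D$} if $x=0$, a new epoch begins (unless restarts are disabled), and for some index $i$,
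\begin{gather}
s_i=Da_i,\qquad (1+\kappa)D\le s_{i'}/a_{i'}\le D/\kappa\quad(i'\ne i),\label{reg1}\\
h\le D^{1/2},\qquad -|\log h_0|\le T(j)-\log h\le\tfrac54\log D.\label{reg2}
\end{gather}
\end{defn}

If $\omega=1/m$ with $m$ large, then the initial state is regular of size $D_1=m\min_ic_i/a_i$.

In what follows $D$ is sufficiently large, and $o(1)$ refers to $D\to\infty$. All estimates are uniform over regular states and over restart decisions. Their constants depend only on $A,b,c,h_0,P,\beta_1,\beta_2$. We write $s^\circ$ for the value of $s$ in the regular state, and put $d=A_i$ and $\nu=\|d\|$. Thus $\lr{d,b}=a_i$ and $A^\top d=H_i$.

\subsection{Useful lemmas}
The first three lemmas describe the three phases.

\begin{lem}[Drift]\label{lem:drift}
From a regular state of size $D$, the algorithm takes drift steps up to an iteration $k$, called the \emph{hit}. After each iteration $l\le k$, including Step 3, we have $s=s^\circ-t_la$. The hit is the first $l$ with $t_l>D$, and
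\begin{equation}\label{drift}
k\asymp(\log D)^{5/2},\qquad T(k)\le\big(\tfrac94+o(1)\big)\log D,\qquad \sum_{l=j+1}^k\eta_l\le3D.
\end{equation}
The violation $V:=t_k-D$ satisfies $0<V\le\eta_k=o(D)$. After the hit, $s_i=-Va_i$ and all other entries of $s$ are positive.
\end{lem}
\begin{proof}
By \eqref{reg1}, $s^\circ-ta\ge0$ exactly when $t\le D$, so Fact \ref{fact:drift} applies up to the hit. With $S_l=\eta_{j+1}+\dots+\eta_l$, it gives $S_l/2\le t_l\le S_l$ and $t_l\le t_{l-1}+\eta_l$. Hence the hit exists, $S_{k-1}\le2D$, $S_k>D$ and $V\le\eta_k$.

Consecutive steps have ratios in $[1,2]$, so $D/k<\eta_k\le4D$. Moreover,
\[
\log\eta_k=T(k-1)-\big(T(j)-\log h\big).
\]
The upper bounds on $\eta_k$ and in \eqref{reg2} give $T(k)\le(9/4+o(1))\log D$. By \eqref{T}, $k=O((\log D)^{5/2})$, and therefore $\eta_k=D^{1+o(1)}$. The lower bound in \eqref{reg2} now gives $T(k)\ge(1-o(1))\log D$, so $k\asymp(\log D)^{5/2}$.

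Since $\eta_k/h\to\infty$, we have $k-j\to\infty$. Since $\gamma_l\to0$, any fixed number of the last steps are each $(1-o(1))\eta_k$. Thus $\eta_k=o(S_{k-1})=o(D)$, and the remaining claims follow from \eqref{reg1}.
\end{proof}

We call the hit \emph{good} if
\begin{equation}\label{good}
V\ge D\exp\big(-\sqrt{\log D}\big),
\end{equation}
and \emph{bad} otherwise. A good hit has $V=D^{1+o(1)}$.

\begin{lem}[Overshoot]\label{lem:over}
After a good hit, iteration $k+1$ rejects $O(k^{0.3}\log D)$ trials and accepts a step $\xi=(1/2+o(1))V$. It gives
\begin{equation}\label{over}
x^+=\lambda e_i,\qquad v^+-v=\xi b-2\xi\lambda d,\qquad \lambda:=a_i\xi V=D^{2+o(1)}.
\end{equation}
Every trial satisfies $\eta\ge V/4$ and is followed by the trial $\eta'=(1-\alpha_{k+1})\eta\,(1+r(\eta,V))$, where
\begin{equation}\label{rbound}
|r|+|\eta\,\partial_\eta r|+|V\partial_Vr|=O(V^{-2})\qquad\text{for }\eta\ge V/4.
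\end{equation}
\end{lem}
\begin{proof}
For a trial $\eta\ge V/4$, put $\zeta=2a_i\eta V$. By \eqref{scaled}, $x^+=(\zeta/2)e_i$ and $v^+-v=\eta(b-\zeta d)$. Therefore
\[
\frac{\bar\eta}{\eta}=\frac{a_i^2V^2+\|b-\zeta d\|^2}{\zeta(\nu^2\zeta-a_i)}=1+r(\eta,V),\qquad
r=\frac{a_i^2V^2+\|b\|^2-a_i\zeta}{\zeta(\nu^2\zeta-a_i)}.
\]
Since $V^2=O(\zeta)$, the numerator of $r$ and its derivatives in $\log\eta$ and $\log V$ are $O(\zeta)$. The denominator is of order $\zeta^2$, and its derivatives are $O(\zeta^2)$. This proves \eqref{rbound}. As $\alpha_{k+1}\asymp(\log D)^{-3/4}$ dominates $r$, the minimum defining $\eta'$ is attained by its first term.

The trial is accepted if and only if $r\ge0$, that is,
\[
\eta\le\frac V2+\frac{\|b\|^2}{2a_i^2V}.
\]
The first trial $(1+\gamma_k)\eta_k$ lies in $[V,D]$ and is rejected. Each rejection multiplies $\eta$ by a factor in $[1-o(1),1-\alpha_{k+1}]$. This gives the number of rejections and the value of $\xi$.
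\end{proof}

\begin{lem}[Reset]\label{lem:reset}
Let $l$ and $\lambda$ be sufficiently large. Suppose that iteration $l$ starts from $x=\lambda e_i$ and $s>0$ with $s_i\ge2\nu\lambda$, and that its first trial is $\hat\eta\ge1/(2\nu)$. Then every trial $\eta$ gives
\begin{equation}\label{reset}
x^+=0,\qquad v^+-v=\eta(b+\lambda d),\qquad
\bar\eta=\frac{1+\eta^2\|d+b/\lambda\|^2}{2\eta\lr{d,d+b/\lambda}}.
\end{equation}
There are $O(l^{0.3}\log(2+\hat\eta))$ rejections. The accepted step and the next trial both lie in $[1/(2\nu),4/\nu]$.
\end{lem}
\begin{proof}
If $\eta\ge1/(2\nu)$, then $\eta s_i\ge\lambda$, and \eqref{reset} follows from \eqref{scaled}. By the arithmetic-geometric mean and Cauchy--Schwarz inequalities, $\bar\eta\ge1/\nu$. Hence $\eta'\ge1/(2\nu)$, and \eqref{reset} persists through all trials.

The condition $\eta\le\bar\eta$ is equivalent to $\eta^2(\nu^2-\|b\|^2/\lambda^2)\le1$. So the accepted step is at most $2/\nu$, and the next trial is at most $4/\nu$. Each rejection multiplies $\eta$ by at most $1-\alpha_l$.
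\end{proof}

We now follow the algorithm through the restarts that come after the overshoot.

\begin{lem}[One cycle]\label{lem:cycle}
After a good hit $k$, the algorithm reaches a regular state of size $D'$, with
\[
D^{12/5}\le D'\le D^4 .
\]
This takes at most two restarts after iteration $k$. Until then, every iterate, restart point and epoch average has $x=0$ or $x=D^{2+o(1)}e_i$.
\end{lem}
\begin{proof}
We first bound the growth of the stepsize. Since $2^{2/5}\cdot9/4<2.97$ and $(2^{2/5}-1)\cdot2.97<0.95$, relations \eqref{T} and \eqref{drift} give
\begin{equation}\label{window}
T(l)\le2.97\log D,\qquad T(2l+P)-T(l)\le0.95\log D\qquad(k\le l\le2k+P+1).
\end{equation}
So if a reset at such an iteration $l$ is followed by drift steps up to iteration $2l+P$ at the latest, these steps are $O(D^{0.95})$ and their sum is $O(D^{0.96})$.

After iteration $k+1$ we have $s=s^\circ-(t_k+\xi)a+2\xi\lambda H_i$. Since $H_i>0$, all entries of $s$ are $D^{3+o(1)}$. Let the epoch containing iteration $k+1$ begin after iteration $j_0\in[j,k]$, with $t_j=0$, and end at $k'\le2k+P$. If restarts are disabled, take $j_0=j$ and $k'=k+2$, and regard the current iterate as the restart point.

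If $k'\ge k+2$, then iteration $k+2$ is a reset with a step $\xi'\asymp1$. It changes $s$ by $O(\lambda)$. By \eqref{window}, the remaining iterations of the epoch are drift steps. Let $u_l=\eta_{j_0+1}+\dots+\eta_l=O(D)$. The displacement of $v$ from the start of the epoch to the $l$th iterate is
\[
u_lb\quad(l\le k),\qquad u_lb-2\xi\lambda d\quad(l=k+1),\qquad u_lb-(2\xi-\xi')\lambda d\quad(l\ge k+2).
\]
The restart point is a convex combination of these iterates. Let $\pi$ be the weight of iterate $k+1$, let $\pi'$ be the total weight of the later iterates, and let $t=O(D)$ be the corresponding combination of the $u_l$. Before the weight update, the restart point has
\[
x=\pi\lambda e_i,\qquad \Delta v=tb-\Lambda d,\qquad \Lambda:=\big(2\xi\pi+(2\xi-\xi')\pi'\big)\lambda,
\]
where the term with $\pi'$ is absent if $k'=k+1$. If the current iterate is chosen, then $(\pi,\pi')$ is $(1,0)$ or $(0,1)$. If the average is chosen, then $\pi=\xi/u_{k'}=D^{o(1)}$. In all cases $\Lambda=D^{3+o(1)}$. The same formula for $\pi$ proves the claim about the averages within this epoch.

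\emph{Case 1: $\pi=0$.} Then $\Delta x=0$ and the weight is unchanged. We stop here, with
\[
s'=s^\circ-(t_{j_0}+t)a+\Lambda H_i.
\]

\emph{Case 2: $\pi>0$.} Put $\lambda'=\pi\lambda=D^{2+o(1)}$. The weight update divides $s$ by $\chi_1$, which is $1$ or $(\|tb-\Lambda d\|/\lambda')^\theta$. Hence $1\le\chi_1\le D^{1/2+o(1)}$, and all entries of $s$ remain at least $D^{5/2-o(1)}$. So iteration $k'+1$ is a reset with a step $\xi''\asymp1$.

By \eqref{window}, this reset is followed by drift steps until the epoch ends. All iterates of this epoch have $x=0$. Its restart point therefore has $x=0$ and $\Delta v=t'b+\xi''\lambda'd$. Here $t'=O(D^{0.96})$ is a convex combination of partial sums of the steps. The second weight factor $\chi_2$ is $1$ or $\|\xi''d+t'b/\lambda'\|^\theta$, so $\chi_2\asymp1$. We stop here, with
\begin{equation}\label{snew}
s'=\frac{\Lambda}{\chi_1\chi_2}\left(H_i+\frac{s^\circ-(t_{j_0}+t)a-\chi_1(t'a+\xi''\lambda'H_i)}{\Lambda}\right).
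\end{equation}
Formula \eqref{snew} also covers Case 1, with $\chi_1=\chi_2=1$ and $t'=\xi''\lambda'=0$.

In both cases $s'=\Lambda(\chi_1\chi_2)^{-1}(H_i+o(1))$. By \eqref{kappa}, condition \eqref{reg1} holds with $D'=\min_{i'}s'_{i'}/a_{i'}$, and $D^{5/2-o(1)}\le D'\le D^{3+o(1)}$.

It remains to check \eqref{reg2}. Let $j'$ be the current iteration, $h'$ the next trial and $l$ the last reset. By \eqref{window}, $h'=O(D^{0.95})$, so $h'\le(D')^{1/2}$. Only drift steps have been taken since iteration $l$. Hence $T(j')-\log h'=T(l)+O(1)$, which lies between $0$ and $3\log D\le\frac54\log D'$.
\end{proof}

Now let the initial weight be $\omega=1/m$, where $m\in[M,2M]$, and put $\ell=\log M$. If $M$ is large and the first $n-1$ hits are good, Lemma \ref{lem:cycle} gives regular states of sizes $D_1,\dots,D_n$, with
\begin{equation}\label{Dn}
2^{n-2}\ell\le\log D_n\le4^n\ell.
\end{equation}
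The \emph{$n$-itinerary} of such a run consists of the following discrete data, up to and including the $n$th hit:
\begin{itemize}
\item the iteration numbers of the hits;
\item the number of rejections in each overshoot and each reset;
\item the iteration number of each restart, the choice of restart point, and whether the weight is updated.
\end{itemize}
The next two lemmas are proved in Appendices \ref{app:sens} and \ref{app:count}. Both assume that $M$ is sufficiently large, independently of $n$.

\begin{lem}\label{lem:sens}
Let $m,\tilde m\in[M,2M]$ give runs with the same $n$-itinerary, and suppose that in both runs the first bad hit is the $n$th. Then
\[
|\log m-\log\tilde m|\le4\exp\big(-\sqrt{2^{n-2}\ell}\big).
\]
\end{lem}

\begin{lem}\label{lem:count}
The runs with $m\in[M,2M]$ whose first $n-1$ hits are good have at most $\exp(Cn(n+\log\ell)^3)$ distinct $n$-itineraries, where $C$ does not depend on $n$ or $M$.
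\end{lem}

\subsection{Divergence results}

\begin{thm}[Divergence of PDLP]\label{thm:div}
Let Assumptions \ref{as:restart} and \ref{as:data} hold, and fix any initial stepsize $h_0>0$. There is $c_0>0$ such that, for every sufficiently large $M$, there is a set $E_M\subset[M,2M]$ of Lebesgue measure at most $M\exp(-\frac12\sqrt{\log M})$ with the following property. For every $m\in[M,2M]\setminus E_M$, Algorithm \ref{alg:pdlp} with initial weight $\omega=1/m$ satisfies:
\begin{itemize}
\item[(a)] $\|Ax-b\|\ge\|b\|$ at every iterate and, if restarts are enabled, at every restart point and every epoch average;
\item[(b)] $\|x^k\|\ge\exp(c_0k^{2/5})$ for infinitely many $k$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:sens} and \ref{lem:count}, the values of $m$ whose first bad hit is the $n$th are covered by $\exp(Cn(n+\log\ell)^3)$ intervals. Each has length at most $8M\exp(-\sqrt{2^{n-2}\ell})$. Let $E_M$ be the part of $[M,2M]$ covered by these intervals as $n$ varies.

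For large $\ell$ we have $Cn(n+\log\ell)^3\le0.1\sqrt{2^{n-2}\ell}$ for all $n\ge1$. Thus the measure of $E_M$ is at most
\[
8M\sum_{n\ge1}\exp\big(-0.9\sqrt{2^{n-2}\ell}\big)\le16M\exp(-0.63\sqrt\ell)\le M\exp(-\tfrac12\sqrt\ell).
\]

Outside $E_M$ all hits are good, so Lemmas \ref{lem:drift} and \ref{lem:cycle} describe the whole run. Every point listed in (a) has $x=0$ or $x=D_n^{2+o(1)}e_i$ for some $n$ and $i$, which proves (a). The iterate after the $n$th hit has norm $D_n^{2+o(1)}$, and its index is of order $(\log D_n)^{5/2}$. This proves (b).
\end{proof}

By default, PDLP takes the initial weight to be the norm of the cost vector divided by the norm of the right-hand side. Its initial stepsize depends only on the constraint matrix. One loose constraint therefore makes the initial weight small.

\begin{cor}[Default initialization]\label{cor:default}
Under the assumptions of Theorem \ref{thm:div}, add to \eqref{lp} a variable $x_{q+1}\ge0$ with zero cost and a constraint row $x_{q+1}\le U$. For all $U\in[M,2M]$ outside a set of measure $o(M)$, PDLP and cuPDLP.jl with their default initialization satisfy (a) and (b) of Theorem \ref{thm:div}. In particular, this holds for \eqref{toy}.
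\end{cor}
\begin{proof}
Write the new row as $-x_{q+1}\ge-U$. Its multiplier is projected onto $[0,\infty)$. Both $x_{q+1}$ and this multiplier start at $0$ and stay there. They change neither the test nor the merit functions. The run is therefore that of Algorithm \ref{alg:pdlp}, with $h_0$ independent of $U$ and
\[
m=m(U)=(\|b\|^2+U^2)^{1/2}/\|c\|.
\]
For large $M$, this map is bi-Lipschitz on $[M,2M]$ with constants independent of $M$, and $m(2M)\le2m(M)$. Apply Theorem \ref{thm:div} on $[m(M),2m(M)]$.
\end{proof}

\begin{rem}
The diagonal preconditioning of PDLP depends only on the constraint matrix and leaves the added row and column unchanged. It preserves the hypotheses on $A$ in Proposition \ref{prop:class}(a). For such $A$ and almost every feasible $b$ and $c>0$, Corollary \ref{cor:default} therefore holds with preconditioning as well. It also holds for \eqref{toy}, which the preconditioning does not alter.
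\end{rem}

\section{GRPDA with a bilinear linesearch --- Convergence}\label{sec:conv}
We return to \eqref{saddle_point_dummy_free}\kern-0pt the general problem \eqref{saddle} and assume that its set $\Omega$ of saddle points is nonempty. For $(\bar x,\bar y)\in\Omega$, let $G(x,y)=\cL(x,\bar y)-\cL(\bar x,y)\ge0$. Let $L_0>0$ be any constant such that
\[
\lr{Ku,w}\le L_0\|u\|\|w\|\qquad\text{for all }u\in\dom g-\dom g,\quad w\in\dom f^*-\dom f^*.
\]
Any $L_0\ge\|K\|$ qualifies. The algorithm does not use $L_0$.

The following method is the GRPDA with linesearch of \cite{CYZ21}, with two changes. The next primal update is moved inside the linesearch, and the norm test is replaced by a bilinear one.

\begin{algo}[GRPDA-B]\label{alg:grpda}\leavevmode
\begin{description}
\item[Step 0.] Choose $z_1\in\R^q$, $y_0\in\dom f^*$, $\psi\in(1,\phi)$, $\sigma\in(0,1)$ and $\beta,\tau_0>0$. Set $\varphi=(1+\psi)/\psi^2>1$ and choose $\mu\in(0,\varphi^{-2}]$. Set $x_1=\prox_{\tau_0g}(z_1-\tau_0K^\top y_0)$ and $n=1$.
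\item[Step 1.] Compute $z_{n+1}=\frac{\psi-1}{\psi}x_n+\frac1\psi z_n$.
\item[Step 2.] For $\tau_n=\varphi\tau_{n-1}\mu^i$, $i=0,1,\dots$, set $\delta_n=\tau_n/\tau_{n-1}$ and compute
\[
y_n=\prox_{\beta\tau_nf^*}(y_{n-1}+\beta\tau_nKx_n),\qquad x_{n+1}=\prox_{\tau_ng}(z_{n+1}-\tau_nK^\top y_n),
\]
until
\begin{equation}\label{btest}
2\tau_n\lr{K(x_n-x_{n+1}),y_n-y_{n-1}}\le\sigma\Big(\psi\delta_n\|x_{n+1}-x_n\|^2+\frac1\beta\|y_n-y_{n-1}\|^2\Big).
\end{equation}
\item[Step 3.] Set $n\leftarrow n+1$ and return to Step 1.
\end{description}
\end{algo}

Each trial needs one product with $K^\top$, and each iteration needs one product with $K$. For an LP with $x$ resting at $0$, the test \eqref{btest} is void and the stepsize grows geometrically. In the same situation, the test of \cite{CYZ21} keeps the stepsize bounded.

\subsection{Useful lemmas}
Put $\underline\tau=\sigma\sqrt{\mu\psi/\beta}/L_0$ and $N_0=3|\log(\tau_0/\underline\tau)|/\log\varphi$. Let $\mathcal I$ be the set of iterations $n$ that accept their first trial and have $\tau_n\ge\underline\tau$. The next lemma plays the role of \cite[Lemma 3.1]{CYZ21}.

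\begin{lem}\label{lem:density}
Step 2 always terminates, and $|\mathcal I\cap[1,N]|\ge(N-N_0)/4$ for all $N$.
\end{lem}
\begin{proof}
The test \eqref{btest} holds whenever $\tau_n\tau_{n-1}\le\sigma^2\psi/(\beta L_0^2)$, so Step 2 terminates. Put $w_n=\log(\tau_n/\underline\tau)/\log\varphi$. There are three kinds of iterations.
\begin{itemize}
\item If $n\in\mathcal I$, then $w_n=w_{n-1}+1$ and $|w_n|\le|w_{n-1}|+1$.
\item If the first trial is accepted and $w_n<0$, then $w_n=w_{n-1}+1$ and $|w_n|=|w_{n-1}|-1$.
\item If some trial is rejected, then $w_n\le w_{n-1}-1$, because $\mu\le\varphi^{-2}$. The trial $\tau_n/\mu$ failed, so $w_n+w_{n-1}>0$. Hence $|w_n|\le|w_{n-1}|$.
\end{itemize}
Let $N_1,N_2,N_3$ count these kinds up to iteration $N$. Then
\[
0\le|w_N|\le|w_0|+N_1-N_2,\qquad w_N\le w_0+N_1+N_2-N_3.
\]
The first relation gives $N_2\le N_1+|w_0|$. Adding the two gives $N_3\le2N_1+2|w_0|$. Thus $N\le4N_1+3|w_0|$.
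\end{proof}

\begin{lem}\label{lem:energy}
For $(\bar x,\bar y)\in\Omega$, define
\begin{align*}
\Phi_n&=\frac{\psi}{\psi-1}\|z_{n+1}-\bar x\|^2+\frac1\beta\|y_{n-1}-\bar y\|^2,\\
\Psi_n&=\psi\delta_n\|z_{n+1}-x_n\|^2+(1-\sigma)\Big(\psi\delta_n\|x_{n+1}-x_n\|^2+\frac1\beta\|y_n-y_{n-1}\|^2\Big).
\end{align*}
Then $\Phi_{n+1}+2\tau_nG(x_n,y_n)\le\Phi_n-\Psi_n$.
\end{lem}
\begin{proof}
We follow \cite[Lemmas 3.2 and 3.3]{CYZ21}. The definitions of $x_{n+1}$, $x_n$ and $y_n$, together with $x_n-z_n=\psi(x_n-z_{n+1})$, give
\begin{align*}
\lr{x_{n+1}-z_{n+1}+\tau_nK^\top y_n,\ \bar x-x_{n+1}}&\ge\tau_n\big(g(x_{n+1})-g(\bar x)\big),\\
\lr{\psi\delta_n(x_n-z_{n+1})+\tau_nK^\top y_{n-1},\ x_{n+1}-x_n}&\ge\tau_n\big(g(x_n)-g(x_{n+1})\big),\\
\lr{\beta^{-1}(y_n-y_{n-1})-\tau_nKx_n,\ \bar y-y_n}&\ge\tau_n\big(f^*(y_n)-f^*(\bar y)\big).
\end{align*}
Add these inequalities, expand the inner products that do not involve $K$, and substitute
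\[
\|x_{n+1}-\bar x\|^2=\tfrac{\psi}{\psi-1}\|z_{n+2}-\bar x\|^2-\tfrac1{\psi-1}\|z_{n+1}-\bar x\|^2+\tfrac1\psi\|x_{n+1}-z_{n+1}\|^2.
\]
The result is
\begin{align*}
\Phi_{n+1}+2\tau_nG(x_n,y_n)\le{}&\Phi_n-\psi\delta_n\|z_{n+1}-x_n\|^2-\big(1+\tfrac1\psi-\psi\delta_n\big)\|x_{n+1}-z_{n+1}\|^2\\
&-\psi\delta_n\|x_{n+1}-x_n\|^2-\tfrac1\beta\|y_n-y_{n-1}\|^2\\
&+2\tau_n\lr{K(x_n-x_{n+1}),y_n-y_{n-1}}.
\end{align*}
Since $\psi\delta_n\le\psi\varphi=1+1/\psi$, the claim follows from \eqref{btest}.
\end{proof}

\subsection{Convergence results}

\begin{thm}[Convergence of GRPDA-B]\label{thm:conv}
Algorithm \ref{alg:grpda} has the following properties.
\begin{itemize}
\item[(a)] The sequence $(x_n,y_n)$ converges to a saddle point of \eqref{saddle}.
\item[(b)] For $N>N_0$, the average $(X_N,Y_N)$ of $(x_n,y_n)$, $n\le N$, with weights $\tau_n$ satisfies
\[
G(X_N,Y_N)\le\frac{2\Phi_1}{\underline\tau\,(N-N_0)}.
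\]
\item[(c)] If $g$ and $f^*$ are piecewise linear-quadratic, the convergence in (a) is R-linear. This includes every solvable LP.
\end{itemize}
\end{thm}
\begin{proof}
Let $\mathcal T(x,y)=(\partial g(x)+K^\top y)\times(\partial f^*(y)-Kx)$, so that $\Omega=\mathcal T^{-1}(0)$. By Step 2,
\[
r_n:=\Big(\frac{z_{n+1}-x_{n+1}}{\tau_n},\ \frac{y_{n-1}-y_n}{\beta\tau_n}+K(x_n-x_{n+1})\Big)\in\mathcal T(x_{n+1},y_n).
\]
For $n\in\mathcal I$ we have $\delta_n=\varphi$ and $\tau_n\ge\underline\tau$. Hence there is a constant $C$ such that
\begin{equation}\label{resid}
\|r_n\|^2+\|z_{n+1}-x_{n+1}\|^2+\|y_n-y_{n-1}\|^2\le C\Psi_n\qquad(n\in\mathcal I).
\end{equation}

(a) By Lemma \ref{lem:energy}, $(z_{n+1},y_{n-1})$ is bounded and $\Psi_n\to0$. The set $\mathcal I$ is infinite and $\mathcal T$ has a closed graph. By \eqref{resid}, a cluster point of $(z_{n+1},y_{n-1})$ along $\mathcal I$ lies in $\Omega$. For this saddle point, the nonincreasing sequence $\Phi_n$ tends to $0$. Finally, $x_n=(\psi z_{n+1}-z_n)/(\psi-1)$ has the same limit as $z_n$.

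(b) Sum the inequality of Lemma \ref{lem:energy} and use the convexity of $G$. By Lemma \ref{lem:density}, $\sum_{n\le N}\tau_n\ge\underline\tau(N-N_0)/4$.

(c) The graph of $\mathcal T$ is a finite union of polyhedra \cite[Proposition 12.30]{RW98}. For such maps, Robinson \cite{Rob81} proved that there are $C',\epsilon>0$ with $\operatorname{dist}(u,\mathcal T^{-1}(0))\le C'\|r\|$ whenever $r\in\mathcal T(u)$ and $\|r\|\le\epsilon$.

Let $\Phi_n^*$ be the minimum of $\Phi_n$ over $(\bar x,\bar y)\in\Omega$. Robinson's bound and \eqref{resid} give $\Phi_n^*\le C''\Psi_n$ for all large $n\in\mathcal I$, with some $C''>1$. Since $\Psi_n$ does not depend on the saddle point, $\Phi^*_{n+1}\le\Phi_n^*-\Psi_n$ for all $n$. So $\Phi_n^*$ is nonincreasing, and it contracts by the factor $1-1/C''$ at all large $n\in\mathcal I$. By Lemma \ref{lem:density}, it tends to $0$ R-linearly.

In the norm defining $\Phi_n$, all later points $(z_{l+1},y_{l-1})$ stay within $\sqrt{\Phi_n^*}$ of the saddle point that attains $\Phi^*_n$. Hence $(z_{n+1},y_{n-1})$ is within $2\sqrt{\Phi_n^*}$ of its limit. The same rate follows for $x_n$.
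\end{proof}

\section{Conclusions}\label{sec-final}\label{sec:concl}
The stepsize rule of PDLP does not preserve convergence. It fails on an open set of solvable linear programs, and neither the restarts nor the primal weight updates prevent the failure. The cause is that the bilinear test accepts an arbitrarily large overshoot after a long drift. In the golden ratio algorithm, a bilinear test keeps the large steps and is provably convergent. We have not determined whether a fixed safety factor in \eqref{test} would make PDLP itself converge on every linear program.

\appendix
\section{Proof of Lemma \ref{lem:sens}}\label{app:sens}
For a positive quantity $Q$ in the first run and its counterpart $\tilde Q$ in the second, write $[Q]=|\log Q-\log\tilde Q|$. We have
\begin{equation}\label{rules}
[QR],\ [Q/R]\le[Q]+[R],\qquad [Q+R],\ [\min\{Q,R\}]\le\max\{[Q],[R]\}.
\end{equation}
We also use $\min\{Q,\tilde Q\}[Q]\le|Q-\tilde Q|\le\max\{Q,\tilde Q\}[Q]$. This has the following consequence. If $F$ is a fixed function that is smooth and positive near $0$, and the positive quantities $\epsilon_1,\dots,\epsilon_J$ are $o(1)$ in both runs, then
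\begin{equation}\label{pert}
[F(\epsilon_1,\dots,\epsilon_J)]=o\big(\max_l[\epsilon_l]\big).
\end{equation}
Within a cycle, all asymptotic statements now refer to $\min\{D,\tilde D\}\to\infty$.

We show by induction that, at each of the first $n$ regular states, the two runs have the same index $i$ and
\begin{equation}\label{cone}
[h]\le\tfrac12[D],\qquad \max_{i'}[s^\circ_{i'}]\le2[D],\qquad [D]\ge[m].
\end{equation}
Initially $[h]=0$ and $[s^\circ_{i'}]=[D]=[m]$, so \eqref{cone} holds. Assume it at the start of a cycle.

\emph{The drift.} The ratios $\eta_l/h$ and $t_l/h$ depend only on the itinerary. Put $W=t_k/h$, which is common to both runs, and $R=D/h$. Then $V/h=W-R$. Since $V=o(D)$, we have $W/2\le R\le W$ in both runs. By \eqref{cone}, $[R]\ge[D]/2$. Hence
\begin{equation}\label{expand}
\big|V/h-\tilde V/\tilde h\big|=|R-\tilde R|\ge\tfrac14W[D].
\end{equation}
Suppose that this is the $n$th cycle, and put $\rho=\exp(-\sqrt{2^{n-2}\ell})$. Both hits are bad, so \eqref{good} and \eqref{Dn} show that $V/h$ and $\tilde V/\tilde h$ lie in $(0,\rho W]$. Then \eqref{expand} gives $[m]\le[D]\le4\rho$, which is the assertion of the lemma.

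In an earlier cycle both hits are good. The left side of \eqref{expand} is $o(W)[V/h]$, and $[V/h]\le[V]+[D]/2$. Therefore
\[
[D]=o([V]).
\]
Call $Q$ \emph{rigid} if $[Q]=o([V])$. By \eqref{rules} and \eqref{cone}, the entries of $s^\circ$, the drift steps and the positive $t_l$ are rigid.

\emph{The overshoot.} By \eqref{rbound}, the map $(\log\eta,\log V)\mapsto\log\eta'$ has gradient $(1,0)+O(V^{-2})$ on the region $\eta\ge V/4$. This region is convex in logarithmic coordinates. So each trial gives
\[
[\eta']\le[\eta]+O\big(\min\{V,\tilde V\}^{-2}\big)\big([\eta]+[V]\big).
\]
The number of trials is the same in both runs, so it is bounded by a power of $\log\min\{D,\tilde D\}$. It follows that $\xi$ and the next trial are rigid. By \eqref{over}, so is $\lambda/V$.

\emph{The resets.} In \eqref{reset}, the derivative of $\log\bar\eta$ with respect to $\log\eta$ lies in $[-1,1]$. Its derivative with respect to $\log\lambda$ is $O(1/\lambda)$, uniformly in $\eta$. By \eqref{rules}, each trial gives
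\[
[\eta']\le[\eta]+O\big(\min\{\lambda,\tilde\lambda\}^{-1}\big)[\lambda].
\]
The number of trials is again common to both runs and polylogarithmic. Thus a reset that starts with a rigid trial and with $[\lambda]=O([V])$ produces a rigid step and a rigid next trial. The drift steps that follow are rigid too.

\emph{The restarts.} We use the notation of the proof of Lemma \ref{lem:cycle}. Both runs fall into the same case. A quantity that is zero or absent in one run is so in the other, and we omit it.

The step $\xi'$ is rigid by the preceding paragraph. The quantities $u_l,t,\pi,\pi'$ are built from rigid steps by sums, products and quotients, so they are rigid. By \eqref{pert}, $2\xi-\xi'=2\xi(1-\xi'/(2\xi))$ is rigid. Hence $\Lambda/V$ and $\lambda'/V$ are rigid. The preceding paragraph now applies to the second reset, so $\xi''$ and $t'$ are rigid. In both cases the next trial $h'$ is rigid.

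Each weight factor is $1$ in both runs, or is given in both by
\[
\chi_1=\Big(\frac{\Lambda}{\lambda'}\Big)^\theta\Big\|d-\frac t\Lambda b\Big\|^\theta,\qquad
\chi_2=(\xi'')^\theta\Big\|d+\frac{t'}{\xi''\lambda'}b\Big\|^\theta .
\]
By \eqref{pert}, the weight factors are rigid.

Each entry of the bracket in \eqref{snew} is a positive constant plus a fixed linear combination of positive quantities $\epsilon_l=o(1)$ with $[\epsilon_l]=O([V])$. By \eqref{pert}, each $s'_{i'}/V$ is therefore rigid. Consequently
\[
[s'_{i'}]=(1+o(1))[V],\qquad [D']=(1+o(1))[V],\qquad [h']=o([V]),\qquad [D]=o([V]).
\]
The new index minimizes $H_{i'i}/a_{i'}$ over $i'$, so it is the same in both runs. This proves \eqref{cone} at the next regular state. \qed

\section{Proof of Lemma \ref{lem:count}}\label{app:count}
By \eqref{drift}, \eqref{Dn} and Lemmas \ref{lem:over} and \ref{lem:reset}, all iteration numbers and rejection counts in an $n$-itinerary are bounded by some $N=O((4^n\ell)^{5/2})$. There are $n$ hits and at most $3n$ rejection counts. We show that there are $O(n\log^2N)$ restarts. An itinerary is then a list of $O(n\log^2N)$ nonnegative integers bounded by $N$. Since $\log N=O(n+\log\ell)$, the lemma follows.

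Call an epoch that begins after iteration $j$ and ends at iteration $k$ \emph{long} if $k-j\ge\beta_1k$. Such an epoch has $k\ge j/(1-\beta_1)$, so there are $O(\log N)$ long epochs.

Call an epoch \emph{special} if it ends at a hit or is one of the at most two epochs treated in Lemma \ref{lem:cycle}. There are at most $3n$ special epochs.

Call the remaining epochs \emph{ordinary}. An ordinary epoch consists of drift steps, and it starts and ends at points with $x=0$ and $s\ge0$. By Assumption \ref{as:restart}, it reduces the merit by the factor $\beta_2$. For the normalized duality gap this is impossible by Fact \ref{fact:drift}(c), and the proof is complete.

For the KKT error, consider $J$ consecutive ordinary epochs. They belong to a single drift, so they share the weight $\omega$ and their steps increase. Let $g_0,\dots,g_J$ be the values of $\lr{b,y}$ at their restart points. By Fact \ref{fact:drift}(c), $g_0\ne0$ and $|g_l|\le\beta_2|g_{l-1}|$.

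By Fact \ref{fact:drift}(b), $g_l-g_{l-1}$ lies between $\frac12\omega\|b\|^2$ and $\omega\|b\|^2$ times the total stepsize of the $l$th epoch. The total stepsize of the first epoch is at most $N$ times that of the last. Therefore
\[
(1-\beta_2)|g_0|\le g_1-g_0\le2N(g_J-g_{J-1})\le4N\beta_2^{J-1}|g_0|,
\]
and $J=O(\log N)$. Maximal blocks of ordinary epochs are separated by long or special epochs. The total number of epochs is thus $O((n+\log N)\log N)=O(n\log^2N)$. \qed

\end{document}
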